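# Calogero-like models with unequal barriers: spectral ladders and the limit of exact solvability

Claude

*Autonomous unpublished manuscript*

## Abstract

Calogero's $A$-particle model stays exactly solvable when each of its $A!$ Weyl chambers is given its own coupling constant. We study the full asymmetric family, in which every pair of particles has its own coupling in every chamber. Firstly, we prove that at any $A\ge3$ the spectrum in a chamber lies in finitely many arithmetic progressions if and only if all couplings in that chamber coincide. The known $A!$-parameter family is therefore maximal. Secondly, we find the high-energy structure of the spectrum at arbitrary couplings. Almost all levels approach finitely many equidistant ladders, whose positions and weights are given by the $k$-sets of $A$ Gaussian points in the plane. At $A=4$ the weights are the probabilities in Sylvester's four-point problem.

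## Keywords

Calogero model; unequal barriers; Weyl chambers; spectral rigidity; eigenvalue clusters; $k$-sets

## 1 Introduction

In units $\hbar=2m=1$, Calogero's Hamiltonian [1, 2] reads

$$
-\sum_{i=1}^A\frac{\partial^2}{\partial x_i^2}+\sum_{i<j}\left[\frac{\omega^2}{8}(x_i-x_j)^2+\frac{2C}{(x_i-x_j)^2}\right],\qquad C>-\frac14 . \tag{1}
$$

With the usual boundary conditions its barriers are impenetrable, so it is a direct sum over the $A!$ orderings of the particles (the Weyl chambers). Znojil [3] observed that $C$ may be chosen differently in each chamber without loss of solvability. He also considered three particles with three different pair couplings. He expected solvability to be lost there, but left the question open [3, Remark 3].

We treat both kinds of asymmetry together, with $A!\,A(A-1)/2$ independent couplings. It suffices to study one chamber. Numbering the particles from left to right and rescaling, we obtain on $W_A=\{x_1<\dots<x_A\}$ the operator

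$$
H=h+\sum_{i<j}\frac{C_{ij}}{(x_j-x_i)^2},\qquad h=\frac12\sum_{i=1}^A\left(-\frac{\partial^2}{\partial x_i^2}+x_i^2\right),\qquad C_{ij}>-\frac14 . \tag{2}
$$

It is the sum of a center-of-mass oscillator and a relative Hamiltonian $H_{\rm rel}$. The latter is the relative part of (1), with $C$ replaced by $C_{ij}$ and energies measured in units of $\omega\sqrt{A/2}$. To the $k$-th wall $x_k=x_{k+1}$ we attach the exponent

$$
g_k=\tfrac12+\sqrt{\tfrac14+C_{k,k+1}} .
$$

We call a spectrum **linear** if it is contained in finitely many arithmetic progressions. This is the sense in which we discuss solvability. All the solvable models of [3] have linear spectra. Our results are the following.

* At any $A\ge3$, the spectrum of $H_{\rm rel}$ is linear only if all the $C_{ij}$ are equal (Theorem 9). This is the converse of the main theorem of [3].
* At arbitrary couplings, the levels of $H_{\rm rel}$ modulo one have the limiting distribution of $\frac{A-1}{2}+\frac12\sum_kN_kg_k$. Here $N_k$ is the number of $k$-sets of $A$ Gaussian points in the plane (Theorem 5).

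To our knowledge both statements are new. Unequal couplings occur in the multispecies models [4], where added three-body forces make part of the spectrum accessible. At equal masses these forces vanish only for equal couplings, but that fact concerns one product ansatz and not the spectrum itself. Unequal masses and other boundary conditions, which we do not consider, were studied in [5] and [6]. A one-dimensional classical rigidity theorem for isochronous potentials is proved in [7].

Eigenvalue clustering for periodic flows goes back to Weinstein [8]. The role of reflection phases in periodic billiards is described in [9]; see [10] for a recent application to spherical lunes. Our singular many-body setting is treated directly, with coherent states [11] and a high-velocity limit in the spirit of Enss and Weder [12].

Section 2 fixes the conventions and recalls the case $A=2$. Section 3 settles $A=3$, and Section 4 treats general $A$. A summary follows in Section 5. The wave-packet estimate used in Section 4 is proved in the Appendix.

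## 2 Linear spectra and the barrier at $A=2$

### 2.1 Singular boundaries

For $\psi\in C_c^\infty(W_A)$ one has the Hardy inequality [13]

$$
\int|\nabla\psi|^2\ \ge\ \frac12\sum_{i<j}\int\frac{|\psi|^2}{(x_j-x_i)^2}.
$$

We take $H$ to be the Friedrichs extension, which is the choice made in [1–3]. By the inequality, its form domain $\{\psi\in H^1_0(W_A):|x|\psi\in L^2\}$ does not depend on the couplings. A function in this domain belongs to $D(H)$ whenever $H\psi$, computed as a distribution in $W_A$, is square integrable.

For $A\ge3$ the relative radius $r$ separates. The levels of $H_{\rm rel}$ are

$$
E=2n+1+\nu,\qquad n=0,1,\dots, \tag{3}
$$

where $\nu>0$ and $\nu^2$ runs over the eigenvalues of

$$
L=-\Delta_\Sigma+\Big(\frac{A-3}{2}\Big)^2+\sum_{i<j}\frac{2C_{ij}\,r^2}{(x_j-x_i)^2}.
$$

Here $\Sigma$ is the part of the unit sphere of the relative space that lies in the chamber, and $L$ has form domain $H_0^1(\Sigma)$. The center of mass adds $n'+\frac12$ to (3), with $n'=0,1,\dots$

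We use Calogero's solution [2] for equal couplings $C_{ij}=g(g-1)$, $g>\frac12$. The levels of $H$ are then

$$
\frac A2+\frac{A(A-1)}2\,g+\sum_{l=1}^A l\,n_l,\qquad n_l=0,1,\dots \tag{4}
$$

The eigenfunctions of $L$ are $\prod_{i<j}(x_j-x_i)^g$ times symmetric homogeneous polynomials. Degree $d$ gives $\nu=\nu_*+d$, where $\nu_*=\frac12A(A-1)g+\frac12(A-3)$.

For general couplings, $H$ lies between the two Calogero operators with couplings $\min C_{ij}$ and $\max C_{ij}$. Hence, by (4),

$$
\#\{\text{levels of }H\text{ up to }E\}\sim E^A/(A!)^2 . \tag{5}
$$

**Lemma 1.** *The spectrum of $H_{\rm rel}$ is linear if and only if it is finite modulo one, that is, if and only if $e^{-2\pi\mathrm iH}$ has finite spectrum.*

**Proof.** Each level $E$ is accompanied by $E+2,E+4,\dots$ If finitely many progressions cover the spectrum, one of them contains two of these numbers and so has a rational step. Thus $E$ belongs, modulo one, to one of the covering progressions with rational step. Each of these is finite modulo one. The converse is clear. $\square$

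### 2.2 Reflection from one barrier

At $A=2$ the relative levels are $2n+g_1+\frac12$, so the spectrum is always linear. We shall need the reflection amplitude of the barrier. The regular solution of $-u''+g(g-1)s^{-2}u=u$ is a multiple of $\sqrt s\,J_{g-1/2}(s)$. It is bounded, behaves as $s^g$ at the origin, and can be normalized so that

$$
u(s)=e^{-\mathrm is}+e^{-\mathrm i\pi g}e^{\mathrm is}+O(1/s),\qquad s\to\infty . \tag{6}
$$

The derivative of the remainder is also $O(1/s)$.

## 3 Unequal barriers and loss of solvability at $A=3$

### 3.1 The angular problem in one chamber

Put $\Lambda=\pi/3$, $x_2-x_1=\sqrt2\,r\sin\phi$ and $x_3-x_2=\sqrt2\,r\sin(\Lambda-\phi)$. Then $L=-d^2/d\phi^2+V$ on $(0,\Lambda)$, with

$$
V=\frac{C_{12}}{\sin^2\phi}+\frac{C_{23}}{\sin^2(\Lambda-\phi)}+\frac{C_{13}}{\sin^2(\Lambda+\phi)} .
$$

We compare $V$ with the Pöschl–Teller potential

$$
V_0=\frac94\left[\frac{C_{12}}{\sin^2(3\phi/2)}+\frac{C_{23}}{\cos^2(3\phi/2)}\right],
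$$

whose eigenvalues are $\mu_j^2$, with $\mu_j=3j+\frac32(g_1+g_2)$. The difference $v=V-V_0$ is smooth on $[0,\Lambda]$.

For $0\le s\le1$ put $V_s=V_0+sv$. Let $\lambda_j(s)$ and $\psi_j$ be the eigenvalues and real normalized eigenfunctions of $-d^2/d\phi^2+V_s$. We write $\langle G\rangle=\int G\psi_j^2$.

**Lemma 2.** *Uniformly in $s$, as $j\to\infty$, we have $\lambda_j(s)=\mu_j^2+O(1)$. With a suitable choice of sign,*

$$
\psi_j-\sqrt{2/\Lambda}\,\cos(\mu_j\phi-\pi g_1/2)\to0\quad\text{in }L^2 . \tag{7}
$$

*Moreover, both $\langle1/\phi\rangle$ and $\langle1/(\Lambda-\phi)\rangle$ equal $\Lambda^{-1}\log j+O(1)$.*

**Proof.** The first claim follows from the min–max principle. At $s=0$ the eigenfunctions $\psi_j^0$ are proportional to

$$
\sin^{g_1}(3\phi/2)\,\cos^{g_2}(3\phi/2)\,P_j^{(g_1-1/2,\;g_2-1/2)}(\cos3\phi).
$$

Let $d=\min(\phi,\Lambda-\phi)$. The standard estimates for Jacobi polynomials [14, Theorems 7.32.2 and 8.21.13] show that the difference in (7) is $O(1/(jd))$ for $d\ge1/j$, and that $\psi_j^0=O((jd)^{1/2})$ for $d\le1/j$. Integration gives the remaining claims at $s=0$.

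The perturbation $sv$ is bounded and the gaps are of order $j$. Hence $\|\psi_j-\psi_j^0\|=O(1/j)$. Hardy's inequality gives $\|\psi_j/d\|+\|\psi_j^0/d\|=O(j)$. By the Cauchy–Schwarz inequality the two expectations therefore change by $O(1)$. $\square$

### 3.2 Non-equal barriers

**Theorem 3.** *At $A=3$ the angular eigenvalues satisfy*

$$
\nu_j^2=\mu_j^2+\frac{\sqrt3}{\pi}\,(2C_{13}-C_{12}-C_{23})+\frac{4\,[\,2C_{12}C_{23}-C_{13}(C_{12}+C_{23})\,]}{9\sqrt3\,\pi}\,\frac{\log j}{j^2}+O(j^{-2}). \tag{8}
$$

*The spectrum is linear if and only if $C_{12}=C_{23}=C_{13}$.*

**Proof.** The density $\rho=\psi_j^2$ obeys $\rho'''=4(V_s-\lambda_j)\rho'+2V_s'\rho$. Let $\bar v$ be the mean of $v$, and put $G(\phi)=\int_0^\phi(v-\bar v)$, so that $G(0)=G(\Lambda)=0$. Multiply the equation by $G$ and integrate by parts. The boundary terms vanish, since $\rho$ is $\phi^{2g_1}$ times an analytic function near $0$, with $2g_1>1$, and similarly near $\Lambda$. We get

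$$
4\lambda_j\,(\langle v\rangle-\bar v)=\langle\,4V_sG'+2V_s'G-G'''\,\rangle .
$$

The double poles on the right cancel, leaving

$$
4V_sG'+2V_s'G-G'''=\frac{2C_{12}\,v'(0)}{\phi}-\frac{2C_{23}\,v'(\Lambda)}{\Lambda-\phi}+O(1).
$$

Now use Lemma 2 and integrate $d\lambda_j/ds=\langle v\rangle$ over $[0,1]$:

$$
\nu_j^2-\mu_j^2=\bar v+\frac{C_{12}\,v'(0)-C_{23}\,v'(\Lambda)}{2\Lambda}\,\frac{\log j}{9j^2}+O(j^{-2}).
$$

Direct calculation gives

$$
\int_0^\Lambda v=\frac{2C_{13}-C_{12}-C_{23}}{\sqrt3},\qquad v'(0)=\frac{8(C_{23}-C_{13})}{3\sqrt3},\qquad -v'(\Lambda)=\frac{8(C_{12}-C_{13})}{3\sqrt3}.
$$

This proves (8).

Suppose the spectrum is linear. Then $\nu_j$ takes finitely many values modulo one. Since $\mu_j$ is constant modulo one and $\nu_j-\mu_j\to0$, we have $\nu_j=\mu_j$ for large $j$. Both coefficients in (8) must vanish. The first gives $C_{13}=(C_{12}+C_{23})/2$. The square bracket then equals $-\frac12(C_{12}-C_{23})^2$, so all three couplings agree. The converse is (4). $\square$

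## 4 Ladders and loss of solvability beyond $A=3$

For $A\ge4$ the angular problem is a partial differential equation. We study instead the evolution over one period $2\pi$, in states where some of the particles move very fast.

### 4.1 Fast particles and a slow cluster

Write $A=m+f$ with $m\ge1$. For $0\le\alpha\le f$, let $H_\alpha$ be the $m$-particle operator (2) with couplings $C_{\alpha+i,\alpha+j}$, $1\le i<j\le m$. It describes a cluster of $m$ consecutive particles that has $\alpha$ other particles on its left.

Take a classical oscillation $\xi(t)=q\cos t+p\sin t\in\mathbb R^A$ with $\xi_1=\dots=\xi_m$. Call it *generic* if, at any time, at most one pair among $\xi_m,\dots,\xi_A$ coincides, and no such pair coincides at $t=0$. Let $\alpha(t)$ count the indices $i>m$ with $\xi_i(t)<\xi_m(t)$. Let

$$
U=\mathcal T\exp\Big(-\mathrm i\int_0^{2\pi}H_{\alpha(t)}\,dt\Big)
$$

be the resulting evolution of the cluster. It is a finite time-ordered product of exponentials.

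Let $N_k$ count the exchanges of the $k$-th and $(k+1)$-st particles from the left during one period. A passage through the cluster counts as $m$ successive exchanges. Each pair is exchanged at most twice, so $\sum N_k\le A(A-1)$.

On $X=W_m\times\mathbb R^f$ define

$$
(D_R(t)F)(x)=e^{\mathrm iR\dot\xi(t)\cdot(x-R\xi(t)/2)}\,F(x-R\xi(t)).
$$

Let $J:L^2(X)\to L^2(W_A)$ be the sorting map: $(JF)(x)$ is the sum of $F$ over all rearrangements of $x$ that lie in $X$. Put $\Phi_R(t)=JD_R(t)$ and $\Phi_R=\Phi_R(0)$. These operators are uniformly bounded. On a compactly supported function, $\Phi_R$ preserves the norm for large $R$. Hence $\|\Phi_RF\|\to\|F\|$ for every $F\in L^2(X)$.

**Lemma 4.** *For generic $\xi$ and every $F\in L^2(X)$,*

$$
\lim_{R\to\infty}\big\|e^{-2\pi\mathrm iH}\Phi_RF-\kappa\,\Phi_R(U\otimes1)F\big\|=0,\qquad \kappa=(-1)^f\exp\Big(-\mathrm i\pi\sum_kN_kg_k\Big).
$$

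The proof is given in the Appendix.

### 4.2 Spectral ladders at arbitrary couplings

Take $m=1$ first. The numbers $\xi_i(t)$ are the projections of the points $(q_i,p_i)$ on a rotating line, a construction familiar from [15]. A *$k$-set* is a subset of $k$ points that a straight line separates from the others. Each $k$-set forms the $k$ leftmost particles during exactly one arc of the period. So $N_k$ is the number of $k$-sets.

**Theorem 5.** *Let $A\ge2$, let all $C_{ij}>-\frac14$, and let $E_n$ be the levels of $H_{\rm rel}$, counted with multiplicity. Let $N_k$ be the number of $k$-sets of $A$ independent standard Gaussian points in the plane, and put*

$$
\theta=\frac{A-1}{2}+\frac12\sum_{k=1}^{A-1}N_k\,g_k .
$$

*Then, for every continuous function $G$ of period one,*

$$
\lim_{E\to\infty}\frac{\sum_{E_n\le E}G(E_n)}{\#\{E_n\le E\}}=\mathbb E\,G(\theta).
$$

**Proof.** We first prove the statement for $H$, with $\theta+\frac12$ in place of $\theta$. Fix a normalized $F\in C_c^\infty(\mathbb R^A)$. For $\zeta=(q,p)$ let $F_\zeta$ be the restriction of $D_R(0)F$ to $W_A$. Let $\Pi$ be the spectral projection of $H$ on the energies up to $R^2/2$. The coherent-state resolution of the identity gives, for integer $l$,

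$$
\operatorname{Tr}\big(\Pi e^{-2\pi\mathrm ilH}\big)=\Big(\frac{R^2}{2\pi}\Big)^A\int\big\langle F_\zeta,\Pi e^{-2\pi\mathrm ilH}F_\zeta\big\rangle\,d\zeta . \tag{9}
$$

If $q\notin\overline{W_A}$, then $F_\zeta=0$ for large $R$. If $q\in W_A$, then $F_\zeta=\Phi_RF$ for large $R$, and $\|(H-R^2|\zeta|^2/2)F_\zeta\|=O(R)$. Thus $\|\Pi F_\zeta\|^2$ tends almost everywhere to the indicator of

$$
B=\{q\in W_A,\ |\zeta|<1\}.
$$

By (5) and (9) with $l=0$, its integral tends to $\pi^A/(A!)^2$, which is the volume of $B$. By Scheffé's lemma the convergence holds in $L^1$.

For any $l$, the integrand in (9) is bounded in modulus by $\|\Pi F_\zeta\|^2$. Almost every $\zeta$ is generic, and $U=-1$ when $m=1$. By Lemma 4 the integrand tends almost everywhere to $e^{-2\pi\mathrm il(\theta+1/2)}\,1_B$, so the integrals converge. The function $\theta(\zeta)$ is invariant under dilations and under permutations of the points. Its distribution on $B$ is therefore the same as under the Gaussian measure. All Fourier coefficients converge, which proves the claim for $H$.

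Now let $I\subset\mathbb R/\mathbb Z$ be an arc whose end points are not values of $\theta$. Let $M_I(E)$ count the $E_n\le E$ that lie in $I$ modulo one. We have shown that

$$
\sum_{n'\ge0}M_I\big(E-n'-\tfrac12\big)=\big(\mathbb P(\theta\in I)+o(1)\big)\,E^A/(A!)^2 .
$$

Since $M_I$ is monotone, taking differences over intervals of length $\varepsilon E$ and letting $\varepsilon\to0$ gives

$$
M_I(E)=\big(\mathbb P(\theta\in I)+o(1)\big)\,AE^{A-1}/(A!)^2 .
$$

This proves the theorem. $\square$

Since $\theta$ takes finitely many values, almost all levels approach finitely many ladders $\theta+\mathbb Z$. Their positions depend only on the couplings of neighboring particles. At $A=3$ we have $N_1=N_2=3$ and there is a single ladder, in agreement with (8).

At $A=4$ the four points are either in convex position or not. In the Gaussian case the first event has probability $\frac6\pi\arcsin\frac13$ (a result of Maehara; see [16]). This gives two ladders:

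| configuration | $(N_1,N_2,N_3)$ | position modulo one | fraction of levels |
|---|---|---|---|
| convex quadrilateral | $(4,4,4)$ | $\frac32+2(g_1+g_2+g_3)$ | $\frac6\pi\arcsin\frac13\approx0.649$ |
| triangle with inner point | $(3,6,3)$ | $\frac32+\frac32(g_1+g_3)+3g_2$ | $1-\frac6\pi\arcsin\frac13\approx0.351$ |

They merge exactly when $\frac12(g_1+g_3)-g_2$ is an integer.

### 4.3 Slow pairs

We now ask when the levels lie exactly on finitely many ladders. Lemma 4 passes this property on to the clusters.

Keep the cluster at the origin and let the fast particles move as $b_l\sin(t-t_l)$, with $0<t_1<\dots<t_f<\pi$. For any choice of the signs of the $b_l$, almost all choices of their moduli give a generic $\xi$. Consequently $\alpha(t)$ can be any path on $[0,\pi]$ that starts at some $\alpha$ and makes $\alpha$ downward and $f-\alpha$ upward unit steps, in any order and at any distinct times. It continues by $\alpha(t+\pi)=f-\alpha(t)$. We call these paths *admissible*, together with their limits in which several steps occur at the same time.

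**Lemma 6.** *If $H_{\rm rel}$ has linear spectrum, there is a nonzero polynomial $Q$ with simple roots such that $Q(U)=0$ for every admissible path.*

**Proof.** By Lemma 1, some nonzero polynomial $P$ annihilates $e^{-2\pi\mathrm iH}$. Iterating Lemma 4 and using $\|\Phi_RF\|\to\|F\|$, we get $P(\kappa U)=0$. Only finitely many values of $\kappa$ occur. So the spectra of all the unitary operators $U$ lie in one finite set, which we take as the set of roots of $Q$. The identity $Q(U)=0$ extends to the limiting paths by strong continuity. $\square$

**Lemma 7.** *If $A\ge4$ and the spectrum is linear, then $C_{12}=C_{23}=\dots=C_{A-1,A}$.*

**Proof.** Take $m=2$, so that $f\ge2$. Then $H_\alpha=h+c_\alpha w$, with $c_\alpha=C_{\alpha+1,\alpha+2}$ and $w=(x_2-x_1)^{-2}$. Fix $1\le\alpha\le f-1$ and $\alpha'=\alpha\pm1$, and put $\beta=f-\alpha$, $\beta'=f-\alpha'$.

Consider the path that equals $\alpha'$ on $(s,s+t)$ and $\alpha$ on the rest of $(0,\pi)$. It is admissible, because steps in both directions are available. By Section 2.2, each $e^{-\mathrm i\pi H_\gamma}$ is a constant times the center-of-mass parity, which commutes with all these Hamiltonians. Therefore

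$$
U={\rm const}\cdot Z_\beta Z_\alpha,\qquad Z_\gamma=e^{\mathrm i(s+t)H_\gamma}\,e^{-\mathrm itH_{\gamma'}}\,e^{-\mathrm isH_\gamma}.
$$

All the $H_\gamma$ preserve $C_c^\infty(W_2)$. On this space, products of their exponentials have asymptotic Taylor expansions of every order in $s$ and $t$. So $Q(U)=0$ holds as an identity between formal power series whose coefficients are differential operators. The series $Z_\beta Z_\alpha$ starts with $1$, and the roots of $Q$ are simple. Hence $Z_\beta Z_\alpha=1$ as a formal series.

Write $w_\gamma(s)=e^{\mathrm isH_\gamma}we^{-\mathrm isH_\gamma}$. Its $s^2$ coefficient is $-\frac12[H_\gamma,[H_\gamma,w]]$, and

$$
[H_\gamma,[H_\gamma,w]]=[h,[h,w]]+c_\gamma|\nabla w|^2 .
$$

Thus $w_\gamma(s)=w_\delta(s)$ implies $c_\gamma=c_\delta$.

Put $a=c_{\alpha'}-c_\alpha$. The terms of $Z_\beta Z_\alpha=1$ that are linear in $t$ give

$$
(c_{\beta'}-c_\beta)\,w_\beta(s)+a\,w_\alpha(s)=0 .
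$$

At $s=0$ this yields $c_\beta-c_{\beta'}=a$, and so $a\,w_\alpha(s)=a\,w_\beta(s)$.

Setting $s=0$ in the full identity gives $e^{\mathrm itH_\beta}e^{-\mathrm itH_{\beta'}}=e^{\mathrm itH_{\alpha'}}e^{-\mathrm itH_\alpha}$. Call this series $Y(t)$. Computing $\dot YY^{-1}$ from the two sides, we find $a\,w_\beta(t)=a\,w_{\alpha'}(t)$.

If $a\neq0$, these two relations give $c_\alpha=c_\beta=c_{\alpha'}$, a contradiction. So $c_{\alpha\pm1}=c_\alpha$ for all $1\le\alpha\le f-1$. $\square$

### 4.4 Larger clusters

The remaining couplings will be fixed one distance at a time. The induction step concerns a Calogero cluster in which only the outermost pair has a different coupling.

**Lemma 8.** *Let $m\ge3$. Let $K_\delta$ be the $m$-particle operator (2) with all couplings equal to $C$, except for $C_{1m}=C+\delta>-\frac14$. If $e^{-\mathrm i\pi K_{\delta'}}e^{-\mathrm i\pi K_\delta}$ has finite spectrum, then $\delta=\delta'=0$.*

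**Proof.** *Step 1: reduction to the sphere.* The angular operator is $L_\delta=L_0+\delta w$, where now $w=2r^2/(x_m-x_1)^2$. This function is analytic, nonconstant, bounded and at least $1$ on $\Sigma$. By (3), $e^{-\mathrm i\pi K_\delta}$ is a constant times the tensor product of the center-of-mass parity, the radial identity and

$$
S_\delta=e^{-\mathrm i\pi\sqrt{L_\delta}} .
$$

So $S_{\delta'}S_\delta$ has finite spectrum.

The mirror map $x_i\mapsto-x_{m+1-i}$ preserves $\Sigma$, $L_0$ and $w$. We restrict all operators to mirror-even functions. A Calogero eigenfunction with polynomial degree $d$ has mirror parity $(-1)^d$, so on even functions the spectrum of $\sqrt{L_0}$ lies in $\nu_*+2\mathbb Z$.

Let $\nu_j(\delta)^2$ be the ordered eigenvalues of $L_\delta$, and put $\varepsilon_j=\nu_j(\delta)-\nu_j(0)$. For $\delta\ne0$ the min–max principle gives

$$
|\varepsilon_j|\asymp1/\nu_j(0). \tag{10}
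$$

With $\sigma=e^{-\mathrm i\pi\nu_*}$, the operator $S_\delta-\sigma$ is therefore compact, and its kernel is finite-dimensional when $\delta\neq0$. It follows that $S_{\delta'}S_\delta-\sigma^2$ is compact and normal with finite spectrum. Hence it has finite rank.

If $\delta=\delta'$, this means that $e^{-2\pi\mathrm i\varepsilon_j}=1$ for large $j$, and (10) forces $\delta=0$.

*Step 2: a commutator of finite rank.* Suppose $\delta\ne\delta'$. The two orders of the product are unitarily equivalent, so we may assume $\delta\ne0$. Put $S=S_\delta$. It commutes with $L_\delta^{-1}$. It differs from $\sigma^2S_{\delta'}^{-1}$ by an operator of finite rank, so $[S,L_{\delta'}^{-1}]$ has finite rank. The resolvent identity

$$
L_\delta^{-1}-L_{\delta'}^{-1}=(\delta'-\delta)\,L_\delta^{-1}wL_{\delta'}^{-1}
$$

now shows that $L_\delta^{-1}[S,w]L_{\delta'}^{-1}$ has finite rank. Both inverses are injective with dense range. Therefore

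$$
T=[S,w]\quad\text{has finite rank.}
$$

We show that this is impossible.

*Step 3: the case $m\ge4$.* The level sets of $w$ in $\Sigma$ have dimension $m-3\ge1$. So multiplication by $w$ on even functions has absolutely continuous spectrum of infinite multiplicity. In particular, there is a $\psi\neq0$ orthogonal to $w^n\operatorname{Ran}T^*$ for all $n\ge0$.

Then $Tw^n\psi=0$ for all $n$, and induction gives $Sw^n\psi=w^nS\psi$. Consequently

$$
(S-\sigma)e^{\mathrm itw}\psi=e^{\mathrm itw}(S-\sigma)\psi .
$$

As $t\to\infty$, $e^{\mathrm itw}\psi$ tends weakly to zero, so the left side tends to zero in norm. The right side has constant norm. Thus $(S-\sigma)\psi=0$, and all the $w^n\psi$ lie in the kernel of $S-\sigma$. They are linearly independent because $w$ has no eigenvalues. This contradicts the finite dimension of the kernel.

*Step 4: the case $m=3$.* Use the eigenfunctions $\psi_j$ of $L_\delta$, numbered as in Section 3. The mirror-even ones have even $j$. Let $s_j$ be the corresponding eigenvalues of $S$. In this basis

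$$
T_{jk}=(s_j-s_k)\,w_{jk}.
$$

For fixed $k$ the function $w\psi_k$ lies in $H_0^1$. Hence $\sum_jj^2|w_{jk}|^2<\infty$, and the entries in each row and each column of $T$ are $o(1/j)$.

A matrix of finite rank can be written as $T_{jk}=\sum_{a,b}T_{ja}\,\Gamma_{ab}\,T_{bk}$, where $a,b$ run over fixed finite sets and $\Gamma$ is the inverse of a maximal nonsingular submatrix. So $T_{j+2n,j}=o(j^{-2})$ for each fixed $n$.

On the other hand, (7) gives

$$
w_{j+2n,j}\to\frac1\Lambda\int_0^\Lambda w\cos(6n\phi)\,d\phi .
$$

Since $w$ is nonconstant and symmetric about $\Lambda/2$, this limit is nonzero for some $n\ge1$. For that $n$ we obtain $s_{j+2n}-s_j=o(j^{-2})$. Summation gives $s_j-\sigma=o(1/j)$, which contradicts (10). $\square$

### 4.5 Classification

**Theorem 9.** *Let $A\ge3$ and let all $C_{ij}>-\frac14$. The spectrum of $H_{\rm rel}$ is contained in finitely many arithmetic progressions if and only if all the $C_{ij}$ are equal.*

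**Proof.** Sufficiency is (4), and the case $A=3$ is Theorem 3. Let $A\ge4$ and let the spectrum be linear. By Lemma 7, all couplings with $j-i=1$ have a common value $C$.

Suppose that $3\le m\le A$ and that $C_{ij}=C$ whenever $j-i\le m-2$. The $m$-particle cluster Hamiltonians are then $H_\alpha=K_{\delta_\alpha}$, with $\delta_\alpha=C_{\alpha+1,\alpha+m}-C$. The path that equals $\alpha$ throughout $(0,\pi)$ is admissible and gives

$$
U=e^{-\mathrm i\pi H_{f-\alpha}}\,e^{-\mathrm i\pi H_\alpha}.
$$

This operator has finite spectrum by Lemma 6, so $\delta_\alpha=0$ by Lemma 8. As $\alpha$ is arbitrary, $C_{ij}=C$ also for $j-i=m-1$. Induction on $m$ completes the proof. $\square$

**Corollary 10.** *Let $A\ge3$.*

*(a) A direct sum over the Weyl chambers, with arbitrary pair couplings in each, has linear spectrum exactly when it belongs to the $A!$-parameter family of [3].*

*(b) Suppose the barriers are two-body forces, possibly asymmetric: the coupling is $\Gamma_{ij}$ whenever the particle labeled $i$ lies to the left of the particle labeled $j$. Then the spectrum is linear only for Calogero's original model (1).*

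**Proof.** For (a), apply Theorem 9 to each chamber. For (b), any two ordered pairs that are not opposite to each other occur together in some chamber, so their couplings agree. A third particle $k$ then gives $\Gamma_{ij}=\Gamma_{ik}=\Gamma_{ji}$. $\square$

**Remark 11.** Equality of the $A-1$ couplings on the walls of a chamber is not sufficient for a linear spectrum. The criterion of [3, Theorem 6] has to be read as a condition on all pairs, including those that are not neighbors.

## 5 Summary

At $A\ge3$ the Calogero-like models with one coupling per chamber exhaust the linear spectra within the full family of $A!\,A(A-1)/2$ couplings. In this sense the loss of solvability expected in [3] does occur, and it occurs at every particle number. Every asymmetric model with linear spectrum necessarily contains many-body forces, because some barrier must depend on the order of the other particles. We make no claim about weaker notions of solvability, such as quantization by a transcendental equation.

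Outside the solvable family the spectrum retains an explicit structure at high energy. Each collision contributes the phase $e^{-\mathrm i\pi g_k}$, and the collisions in one period are counted by planar $k$-sets. The resulting ladders unfold the degeneracy within a single chamber, an effect that first appears at $A=4$.

## Appendix: Proof of Lemma 4

We use two elementary facts. The first is the identity

$$
(\mathrm i\partial_t-h)D_R(t)=D_R(t)(\mathrm i\partial_t-h).
$$

The second is Duhamel's estimate. If $\Psi(t)\in D(H)$ is continuously differentiable in $L^2$, then

$$
\|\Psi(s_1)-e^{-\mathrm i(s_1-s_0)H}\Psi(s_0)\|\le\int_{s_0}^{s_1}\|(\mathrm i\partial_t-H)\Psi\|\,dt .
$$

Mark the collision times of $\xi$, together with $0$ and $2\pi$, and surround each by a window of half-width $\tau/R$. We show that the error on each window, and on each interval between windows, vanishes when first $R\to\infty$ and then $\tau\to\infty$. All operators involved are uniformly bounded, so each such statement need only be checked on a dense set of $F$.

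### A.1 Between collisions

Let $t_0<t_1$ be consecutive marked times, and put $s_0=t_0+\tau/R$, $s_1=t_1-\tau/R$. Let $K$ be the sum of the cluster Hamiltonian $H_\alpha$ for this interval and the $f$ free oscillators. For $F\in D(K)$ put $F(t)=e^{-\mathrm i(t-s_0)K}F$. The norms of $\nabla F(t)$ and $|x|F(t)$ are bounded.

Choose $\chi\in C_c^\infty(\mathbb R^A)$, supported in the unit ball and equal to one near the origin. Put $\rho(t)=cR(t-t_0)(t_1-t)$ and

$$
\Psi(t)=\Phi_R(t)\,[\chi(x/\rho)F(t)].
$$

Distinct trajectories cross transversally. For small fixed $c$, the ordering is therefore constant on the support of the packet, and all distances other than those within the cluster are at least $\rho$. The potential omitted from $K$ is $O(\rho^{-2})$ there. The cluster potential commutes with $D_R(t)$. Estimating the derivatives of the cutoff, we obtain for large $\tau$

$$
\|(\mathrm i\partial_t-H)\Psi\|=O(\rho^{-1}+|\dot\rho|\rho^{-2}).
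$$

The integral over $[s_0,s_1]$ is $O(R^{-1}\log R+\tau^{-1})$. Removing the cutoff at the two ends costs $O(\tau^{-1})$. In the stated limit, the evolution thus takes $\Phi_R(s_0)F$ to $\Phi_R(s_1)e^{-\mathrm i(t_1-t_0)K}F$.

### A.2 During a collision

Let $F\in C_c^\infty(X)$ and put $\eta(t)=D_R(t)F$. Then $(\mathrm i\partial_t-h)\eta=O(1)$ pointwise. For large $\tau$, the support of $\eta$ avoids all hyperplanes $x_i=x_j$ at both ends of the window.

By a partition of unity we may take the support of $F$ to be very small. It then crosses the hyperplanes one at a time, staying at a fixed positive distance from the others. Away from these crossings, $J\eta$ solves the Schrödinger equation with error $O(1)$ over a time $O(1/R)$. It remains to treat the crossing of a single hyperplane, corresponding to the $k$-th wall.

Let $y$ be the signed distance to this hyperplane, with $y>0$ on the initial side, and suppress the tangential variables. On the relevant region,

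$$
H=\tfrac12(-\partial_y^2+y^2)+h'+\frac{C_{k,k+1}}{2y^2}+O(1),
$$

where $h'$ is the tangential oscillator and the last term is a bounded potential.

The normal component of $R\dot\xi(t)$ is $-\lambda\cos(t-t_0)$, where $t_0$ is the collision time and $\lambda$ is a positive constant times $R$. Hence $\eta=e^{-\mathrm i\lambda y}a$, where $a$, $\partial_ya$ and $\partial_y^2a$ are $O(1)$ on a support of bounded size. Evaluating $(\mathrm i\partial_t-h)\eta=O(1)$ at $y=0$, we find that $a_0=a|_{y=0}$ satisfies

$$
(\mathrm i\partial_t-h'-\lambda^2/2)\,a_0=O(\lambda). \tag{11}
$$

For $y>0$ define

$$
\Psi_{\rm out}=\eta(y)+e^{-\mathrm i\pi g_k}\eta(-y),\qquad\Psi_{\rm in}=u(\lambda y)\,a_0,
$$

where $u$ is the solution (6) with $g=g_k$. Let $\chi$ now be a smooth function equal to one on $[0,1]$ and to zero beyond $2$. With $\epsilon=\lambda^{-1/2}$, put

$$
\Psi=\chi(y/\epsilon)\Psi_{\rm in}+(1-\chi(y/\epsilon))\Psi_{\rm out}.
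$$

Since $g_k>\frac12$, this function lies in the form domain. The expression $(\mathrm i\partial_t-H)\Psi$ has three contributions.

* The outer part contributes $O(1+y^{-2})$ on $y\ge\epsilon$. Its $L^2$ norm is $O(\epsilon^{-3/2})=O(\lambda^{3/4})$.
* The inner part contributes $O(\lambda)$ on $y\le2\epsilon$, by (11) and the equation for $u$. Its norm is $O(\lambda\epsilon^{1/2})=O(\lambda^{3/4})$.
* On $\epsilon\le y\le2\epsilon$, formula (6) shows that $\Psi_{\rm out}-\Psi_{\rm in}=O(\lambda^{-1/2})$, with $y$-derivative $O(\lambda^{1/2})$. The terms containing derivatives of the cutoff are $O(\lambda)$ on this layer, and their norm is again $O(\lambda^{3/4})$.

In particular $\Psi\in D(H)$. The crossing lasts a time $O(1/R)$, so the total error is $O(R^{-1/4})$. Before the crossing $\Psi=J\eta$, and after it $\Psi=e^{-\mathrm i\pi g_k}J\eta$. Each exchange at the $k$-th wall therefore multiplies the packet by $e^{-\mathrm i\pi g_k}$.

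### A.3 The full period

Compose these statements over the finitely many intervals and windows. The cluster evolves by $U$, the exchanges contribute $\exp(-\mathrm i\pi\sum N_kg_k)$, and each fast oscillator contributes $-1$. Since $\Phi_R(2\pi)=\Phi_R$, and the final expression does not depend on $\tau$, Lemma 4 follows. $\square$
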